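\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\title[Rigidity for graph products: a short proof]{A short proof of rigidity for graph product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

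\begin{abstract}
Horbez and Ioana proved that a graph product of diffuse tracial von Neumann algebras over a transvection-free, square-free graph determines the graph, and determines the vertex algebras up to strong intertwining. We give a short proof. The same argument gives their theorem for amenable vertex algebras. It also shows that square-freeness can be weakened to the condition that the connected components be strongly reduced, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction}
Let $\Gamma$ be a nonempty finite simple graph with a tracial von Neumann algebra $M_v$ at each vertex. The graph product $M_\Gamma$ of \cite{Ml04,CF17} is generated by the algebras $M_v$, with tensor independence along edges and free independence along non-edges. The rigidity problem asks when $M_\Gamma$ determines $\Gamma$ and the vertex algebras.

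The first answers, in \cite{CDD25,BCC24,DV25}, concerned special classes of vertex II$_1$ factors. Horbez and Ioana \cite{HI25} then treated arbitrary diffuse vertex algebras, for a large class of graphs. Part of their method has since been adapted to graph-wreath products \cite{Ho26}. The purpose of this paper is to give a short proof of their main theorem.

\subsection{Rigidity results}
We identify subsets of $\Gamma$ with full subgraphs. We write $\lk(v)$ for the set of neighbours of $v$, and put $\st(v)=\{v\}\cup\lk(v)$ and $S^\perp=\bigcap_{v\in S}\lk(v)$. The graph is \emph{transvection-free} if $\lk(v)\subset\st(v')$ implies $v=v'$. It is \emph{square-free} if no full subgraph is a $4$-cycle. The notation $\prec^s$ for strong intertwining is recalled in Section~\ref{popa}.

\begin{main}[{\cite[Theorem A]{HI25}}]\label{A}
Let $M_\Gamma$ and $N_\Lambda$ be graph products of diffuse tracial von Neumann algebras over transvection-free, square-free finite simple graphs with at least two vertices. For every $*$-isomorphism $\theta:M_\Gamma\to N_\Lambda$, there is a graph isomorphism $\alpha:\Gamma\to\Lambda$ such that
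\[
\theta(M_v)\prec^s N_{\alpha(v)}\quad\text{and}\quad N_{\alpha(v)}\prec^s\theta(M_v),\qquad\text{for every }v\in\Gamma .
\]
\end{main}

Our argument proves more at little extra cost. Following \cite{EH24}, a subset $S$ is \emph{collapsible} if $\st(v)\subset S\cup S^\perp$ for every $v\in S$. A graph is \emph{strongly reduced} if no proper subset with at least two vertices is collapsible.

\begin{main}\label{B}
Theorem~\ref{A} remains true if square-freeness is replaced by either of the following assumptions:
\begin{enumerate}
\item[(i)] every connected component of $\Gamma$ and of $\Lambda$ is strongly reduced;
\item[(ii)] all the vertex algebras $M_v$ and $N_w$ are amenable.
\end{enumerate}
\end{main}

Case (i) contains Theorem~\ref{A} and answers the question in \cite[Remark 1.2(1)]{HI25}. For vertex II$_1$ factors, it is the intertwining assertion of \cite[Theorem C]{HI25} without amplification; see Remark~\ref{amplify}. Case (ii) is \cite[Theorem B]{HI25}, apart from the trivial case of one vertex. For vertex II$_1$ factors, Horbez and Ioana go on to deduce stable isomorphism and unitary conjugacy results from the intertwining. We do not revisit those deductions.

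\subsection{Comments on the proof}
Identify $M_\Gamma=N_\Lambda$ and ignore centers for the moment. Each $M_v$ has a \emph{hull}, the smallest $S\subset\Lambda$ with $M_v\prec^s N_S$. For every $w\in S$, either $M_{\st(v)}$ intertwines into $N_{\st(w)}$, or $M_{\lk(v)}$ is amenable relative to $N_{\lk(w)}$.

We use this twice, going from $v$ to $w$ and then from $w$ to a vertex $v'$ in the hull of $N_w$. Under the hypotheses of Lemma~\ref{round}, the two steps compose and make $M_{\lk(v)}$ amenable relative to $M_{\st(v')}$. A pigeonhole argument then gives $v'=v$. This round trip first shows that hulls are cliques, and then that they are single vertices. We express both intertwining and relative amenability by central functionals. Central projections are then followed simply by evaluating these functionals.

The proof of Theorem~\ref{A} in \cite{HI25} matches the maximal join subgraphs and then separates their tensor factors. It relies on Vaes's theorem on normalizers in amalgamated free products \cite{Va14}, and on the intersection theorem for relative amenability from \cite{BCC24}. The other two regimes also need unique prime factorization and an induction on the graph. None of this is used here. Besides the basic structure of graph products and amalgamated free products, we quote only Popa's intertwining criterion and two standard complements to it.

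Several ingredients are known, and we include their proofs.
\begin{itemize}
\item The functionals of Section~\ref{means} are those of Ozawa and Popa \cite{OP10}. For their completely positive form see \cite{PV14}, and for the normal case see \cite[Lemma 2.1]{DV25}.
\item Lemma~\ref{expectation} is a form of a computation in \cite{BC24,C+25}. Section~\ref{sec:intertwining} condenses results of \cite[Section 5]{BCC24} and \cite[Section 3]{HI25}, and hulls are taken from the latter.
\item Proposition~\ref{afp} is a version of results in \cite{CH10} and \cite[Section 6]{Io15}. Its proof combines the deformation of \cite{IPP08} with Popa's spectral gap argument \cite{Po08}.
\item The first assertion of Lemma~\ref{pigeonhole} is close to the description of relative amenability between subgraph algebras in \cite{C+25}.
\item Links were compared for solid-type vertex factors in \cite{BCC24,DV25}. Lemma~\ref{neighbour} and the end of our proof adapt \cite[Section 6.3]{HI25}, and collapsible sets appear as the obstruction to rigidity in \cite{EH24,HI25}.
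\end{itemize}
The new part is the round trip and its use in Section~\ref{sec:proof}.

\section{Preliminaries}

Let $(M,\tau)$ be a tracial von Neumann algebra. Subalgebras are unital unless written as $P\subset pMp$. For $Q\subset M$, we denote by $\E_Q$ the trace-preserving conditional expectation, which we apply to matrices entrywise. The basic construction $\langle M,e_Q\rangle$ is the commutant of the right action of $Q$ on $\Ltwo(M)$, and $\Tr$ is its canonical trace. For $b\in Q'\cap M$, right multiplication by $b$ is an element $b^\circ\in\langle M,e_Q\rangle$ that commutes with $M$. It is central if $b\in\Z(Q)$.

\subsection{Popa's intertwining-by-bimodules theory}\label{popa}
Let $P\subset pMp$ and $Q\subset qMq$. An \emph{intertwiner} from $P$ to $Q$ is a row $s\in\mathbb M_{1,n}(pMq)$ such that $xs=s\rho(x)$ for all $x\in P$, where $\rho:P\to\mathbb M_n(Q)$ is a normal, possibly non-unital, $*$-homomorphism.

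\begin{theorem}[{\cite[Section 2]{Po06}, see also \cite[Appendix C]{Va07}}]\label{criterion}
The following are equivalent.
\begin{enumerate}
\item Some intertwiner from $P$ to $Q$ is a nonzero partial isometry.
\item Condition (1) holds for some nonzero corner $rPr$, with $r\in P$.
\item $p\Ltwo(M)q$ has a nonzero $P$-$Q$-subbimodule of finite right $Q$-dimension.
\item No net $(u_i)\subset\mathcal U(P)$ satisfies $\|\E_Q(a^*u_ib)\|_2\to0$ for all $a,b\in pMq$.
\end{enumerate}
\end{theorem}

We then write $P\prec Q$. We write $P\prec^sQ$ if $Pr\prec Q$ for all nonzero projections $r\in P'\cap pMp$. If $P\nprec Q_1$ and $P\nprec Q_2$, then a single net as in (4) works for both $Q_1$ and $Q_2$ \cite[Remark 3.3]{Va08}. For unital subalgebras, \cite[Lemma 3.5]{Va08} states that
\begin{equation}\label{reverse}
P\prec Q\quad\Longrightarrow\quad Q'\cap M\prec P'\cap M .
\end{equation}

\subsection{Means}\label{means}

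\begin{definition}
Let $P,Q\subset M$. A \emph{mean from $P$ to $Q$} is a positive functional $\varphi$ on $\langle M,e_Q\rangle$ such that $\varphi(xT)=\varphi(Tx)$ for all $x\in P$ and all $T$, and $\varphi|_M\le C\tau$ for some $C>0$. Its \emph{density} is the element $h\in P'\cap M$ with $\varphi|_M=\tau(h\,\cdot)$.
\end{definition}

By restriction, $\varphi$ is also a mean from any subalgebra of $P$ to any subalgebra containing $Q$, with the same density.

\begin{lemma}\label{calculus}
Let $P,Q,R\subset M$.
\begin{enumerate}
\item There is a largest projection $z$ which is the density of a mean from $P$ to $Q$. It commutes with the normalizer of $P$, every such mean vanishes on $1-z$, and every projection $p\le z$ in $P'\cap M$ is the density of such a mean. The same holds for normal means.
\item For projections $p\in P'\cap M$ and $q\in\Z(Q)$, we have $Pp\prec Qq$ if and only if $\varphi(pq^\circ)>0$ for some normal mean $\varphi$ from $P$ to $Q$. In particular, $Pp\prec^sQ$ if and only if $p$ is the density of a normal mean from $P$ to $Q$.
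\item Let $\varphi$ be a mean from $P$ to $Q$, and let $\psi$ be a mean from $Q$ to $R$ whose density is a projection $q$. Then there is a mean $\varphi*\psi$ from $P$ to $R$, normal if $\varphi$ and $\psi$ are, such that
\[
(\varphi*\psi)(x)=\varphi(xq^\circ),\qquad\text{for every }x\in M.
\]
If $r\in R'\cap M$ is a projection with $\psi(r^\circ)=0$, then $(\varphi*\psi)(r^\circ)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\varphi$ is a mean with density $h$ and $b\in P'\cap M$, then $\varphi(b^*\cdot b)$ is a mean with density $bhb^*$. Taking $b=h^{-1/2}1_{[\varepsilon,\infty)}(h)$ turns a nonzero density into a nonzero projection under its support. Choose a maximal family of means whose densities are pairwise orthogonal nonzero projections. Its sum converges in norm, and has a projection $z$ as density. By maximality, every mean vanishes on $1-z$. So $z$ is the largest projection density, and is therefore invariant under the normalizer of $P$. These operations preserve normality.

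(2) By Theorem~\ref{criterion}(3), $Pp\prec Qq$ if and only if there is a nonzero projection $f\le pq^\circ$ in $P'\cap\langle M,e_Q\rangle$ with $\Tr(f)<\infty$. Given $f$, write $\Tr(f\,\cdot)|_M=\tau(h\,\cdot)$ with $h\in\mathrm L^1(P'\cap M)$, and put $r=1_{(0,C]}(h)$. For $C$ large, $T\mapsto\Tr(frTr)$ is the required mean. Conversely, given $\varphi$, write $\varphi(pq^\circ\cdot pq^\circ)=\Tr(k\,\cdot)$. Then $k$ commutes with $P$, and $f=1_{[\varepsilon,\infty)}(k)$ works for $\varepsilon$ small. The last assertion follows from (1).

(3) Define $\Psi:\langle M,e_R\rangle\to\mathbb B(\Ltwo(M))$ by $\langle\Psi(T)x,y\rangle=\psi(y^*Tx)$, for $x,y\in M$. By the Cauchy--Schwarz inequality, $\|\Psi(T)\|\le\|T\|$. The map $\Psi$ is positive and $M$-bimodular, it is normal if $\psi$ is, and $\Psi(1)=q^\circ$. Since $\psi$ is $Q$-central, $\Psi$ takes values in $\langle M,e_Q\rangle$. Put $\varphi*\psi=\varphi\circ\Psi$. If $\psi(r^\circ)=0$, then $\psi(x^*r^\circ x)=\psi(r^\circ x^*xr^\circ)=0$ for all $x\in M$, so $\Psi(r^\circ)=0$.
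\end{proof}

Parts (2) and (3) give, for every projection $q\in\Z(Q)$,
\begin{equation}\label{transitive}
P\prec Qq\ \text{ and }\ Qq\prec^sR\quad\Longrightarrow\quad P\prec R .
\end{equation}

\subsection{Graph product von Neumann algebras}
Let $W$ be the right-angled Coxeter group of $\Gamma$, with identity $e$ and word length $|\cdot|$. Let $W_A$ be the subgroup generated by $A\subset\Gamma$. We say that $g\in W$ \emph{starts with} $v$ if $|vg|<|g|$. We write $g^\perp$ for the set of vertices adjacent to every letter of a reduced word for $g$. We use two standard consequences of the normal form theorem (see \cite[Sections 3.4 and 4.3]{Da08}).
\begin{itemize}
\item[(W1)] If $g$ starts with two distinct letters, then they are adjacent. If $|gh|=|g|+|h|$ and $gh$ starts with $v$, then either $g$ starts with $v$, or $h$ starts with $v$ and $v\in g^\perp$.
\item[(W2)] Each double coset in $W_A\backslash W/W_{A'}$ has a unique shortest element $d$. For $g\in W_A$ and $g'\in W_{A'}$, we have $|gd|=|g|+|d|$ and $|dg'|=|d|+|g'|$. Every element of the double coset can be written as such a product $gdg'$, of length $|g|+|d|+|g'|$.
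\end{itemize}

Now let $M=M_\Gamma$, and let $M_A$ be the subalgebra generated by the $M_v$ with $v\in A$. Write $\E_A=\E_{M_A}$. For a reduced word $g=v_1\cdots v_n$, let $\mathring M_g$ be the span of the products $x_1\cdots x_n$ with $x_i\in M_{v_i}$ of trace zero, and put $\mathring M_e=\mathbb C$. Let $H_g$ be the closure of $\mathring M_g$ in $\Ltwo(M)$. By \cite{CF17},
\[
\Ltwo(M_A)=\bigoplus_{g\in W_A}H_g,\qquad M_{\st(v)}=M_v\ot M_{\lk(v)},\qquad M=M_{\st(v)}*_{M_{\lk(v)}}M_{\Gamma\setminus\{v\}} .
\]
For $Y\subset W$, let $e_Y$ be the projection onto $\bigoplus_{g\in Y}H_g$. It commutes with the left action of $M_A$ if $W_AY=Y$, and with the right action if $YW_A=Y$.

\begin{lemma}\label{expectation}
Let $d$ be the shortest element of $W_AdW_{A'}$, and put $C=A\cap A'\cap d^\perp$. Then $\E_{A'}(b^*xa)=\E_{A'}(b^*\E_C(x)a)$, for all $a,b\in\mathring M_d$ and $x\in M_A$.
\end{lemma}

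\begin{proof}
Suppose that $gd=dg'$ with $g\in W_A$ and $g'\in W_{A'}$. If $g$ starts with $v$, then $d$ does not, so by (W1) $g'$ starts with $v$ and $v\in d^\perp$. Thus $v\in C$. Cancelling $v$ and repeating gives $g\in W_C$. So if $x\in\mathring M_g$ with $g\in W_A\setminus W_C$, then $xa\in H_{gd}$ is orthogonal to $bM_{A'}$, and $\E_{A'}(b^*xa)=0$.
\end{proof}

\section{Intertwining results for graph products}\label{sec:intertwining}

In this section, $M=M_\Gamma$ and $P\subset pMp$ is a von Neumann subalgebra.

\begin{lemma}\label{mixing}
Let $s$ and $s'$ be intertwiners from $P$ to $M_A$ and to $M_{A'}$. Let $d$ and $C$ be as in Lemma~\ref{expectation}. If $P\nprec M_C$, then the entries of $s^*s'$ are orthogonal to $K=\bigoplus_{g\in W_AdW_{A'}}H_g$.
\end{lemma}

\begin{proof}
Let $\rho$ and $\rho'$ be the associated homomorphisms. The matrix $k=\E_A(s^*s)$ commutes with $\rho(P)$. After cutting $\rho$ by the support of $k$, we may assume that this support is $\rho(p)$. Let $(u_i)\subset\mathcal U(P)$ be a net witnessing $P\nprec M_C$. For $a,b\in\mathbb M_n(M_A)$,
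\[
\|\E_C(b^*k\rho(u_i)a)\|_2=\|\E_C(b^*s^*u_isa)\|_2\to0 .
\]
Since $k\mathbb M_n(M_A)$ is $\|\cdot\|_2$-dense in $\rho(p)\mathbb M_n(M_A)$, any fixed entry $x_i$ of $\rho(u_i)$ satisfies $\|\E_C(b^*x_ia)\|_2\to0$ for all $a,b\in M_A$.

We claim that $\langle x_i\xi,\eta x_i'\rangle\to0$, for all $\xi,\eta\in K$ and every bounded net $(x_i')\subset M_{A'}$. By (W2), we may take $\xi=a_1aa_2$ and $\eta=b_1bb_2$, with $a_1,b_1\in M_A$, $a,b\in\mathring M_d$ and $a_2,b_2\in M_{A'}$. Lemma~\ref{expectation} then gives
\[
\langle x_i\xi,\eta x_i'\rangle=\tau\big(x_i'^*b_2^*\,b^*\E_C(b_1^*x_ia_1)a\,a_2\big)\to0 .
\]

Let $y$ be the entrywise projection of $s^*s'$ onto $K$. Since $K$ is an $M_A$-$M_{A'}$-bimodule, we have $\rho(x)y=y\rho'(x)$ for all $x\in P$, and $\rho(p)y=y$. Hence $\|y\|_2^2=\langle\rho(u_i)y,y\rho'(u_i)\rangle\to0$.
\end{proof}

\begin{proposition}\label{control}
Put $\widetilde P=P\vee(P'\cap pMp)$.
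\begin{enumerate}
\item If $P\prec^sM_A$ and $P\prec M_{A'}$, then $P\prec M_{A\cap A'}$.
\item Let $S\subset\Gamma$ be such that $P\prec M_C$ implies $S\subset C$, and let $A\supset S\cup S^\perp$. Then $s^*\widetilde Ps\subset\mathbb M_n(M_A)$, for every intertwiner $s$ from $P$ to $M_A$. Moreover, if $q\in\Z(M_A)$ is a projection and $P\prec M_Aq$, then $\widetilde P\prec M_Aq$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $s'$ be a nonzero partial isometry intertwining $P$ into $M_{A'}$, and put $r=s's'^*\in P'\cap pMp$. Since $Pr\prec M_A$, there is an intertwiner $s=rs\ne0$ from $P$ to $M_A$. Then $s^*s'\ne0$. By Lemma~\ref{mixing}, $P\prec M_C$ for some $C\subset A\cap A'$.

(2) If $d\ne e$ is the shortest element of $W_AdW_A$, then $d$ has a letter outside $S^\perp$, so $S\not\subset d^\perp$. For $b\in P'\cap pMp$, Lemma~\ref{mixing} applied to $s$ and $bs$ therefore gives $s^*bs\in\mathbb M_n(M_A)$. As $s^*xbs=\rho(x)s^*bs$ for $x\in P$, the first assertion follows.

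If $P\prec M_Aq$, take $s=sq$ to be a nonzero partial isometry. Then $r=ss^*\in\widetilde P$, and $s$ intertwines $r\widetilde Pr$ into $M_Aq$ through the homomorphism $x\mapsto s^*xs$.
\end{proof}

\begin{corollary}\label{basic}
Assume that the vertex algebras are diffuse.
\begin{enumerate}
\item If $M_A\prec M_{A'}$, then $A\subset A'$.
\item $M_v'\cap M\subset M_{\st(v)}$, for every $v\in\Gamma$.
\item If $\Gamma$ is transvection-free, then $M_{\lk(v)}'\cap M=M_v$ and $M_{\st(v)}'\cap M=\Z(M_v)$. If also $|\Gamma|\ge2$, then $M$ is a factor.
\end{enumerate}
\end{corollary}

\begin{proof}
For $v\in A$, Proposition~\ref{control}(1) gives $M_v\prec M_{\{v\}\cap A'}$. Since $M_v\nprec\mathbb C$, this proves (1). For (2), apply Proposition~\ref{control}(2) with $P=M_v$, $S=\{v\}$, $A=\st(v)$ and $s=1$. Part (3) follows from (2), because $\bigcap_{x\in\lk(v)}\st(x)=\{v\}$.
\end{proof}

\section{Commuting subalgebras and means}

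\subsection{Existence of means}

\begin{proposition}\label{afp}
Let $M=M_1*_BM_2$ be a tracial amalgamated free product. Let $P,Q\subset M$ be commuting subalgebras, and let $p\in(P\vee Q)'\cap M$ be a nonzero projection. If $Pp\nprec M_1$ and $Pp\nprec M_2$, then there is a nonzero mean from $Q$ to $B$ with density at most $p$.
\end{proposition}

\begin{proof}
Put $M_3=B\ot\mathrm L^\infty[-1,1]$ and $\widetilde M=M_1*_BM_2*_BM_3$. Let $U_t\in M_3$ be the function $\lambda\mapsto\exp(i\pi t\lambda)$. Let $\sigma_t$ be the automorphism of $\widetilde M$ equal to $\mathrm{Ad}(U_t)$ on $M_1$ and to the identity on $M_2$ and $M_3$. Let $\beta$ be the automorphism that fixes $M$ pointwise and is induced by $\lambda\mapsto-\lambda$ on $M_3$. Then $(\sigma_t)$ is a pointwise $\|\cdot\|_2$-continuous one-parameter group, and $\beta\sigma_t=\sigma_{-t}\beta$.

The $M$-bimodule $\mathcal H=\Ltwo(\widetilde M)\ominus\Ltwo(M)$ equals $\Ltwo(M)\otimes_B\mathcal X$, where $\mathcal X$ is spanned by the reduced words starting with a letter from $M_3\ominus B$. So the left action of $M$ on $\mathcal H$ extends to a normal action of $\langle M,e_B\rangle$ that commutes with the right action. For $u\in\mathcal U(Pp)$, put $\xi(t,u)=\sigma_t(u)-\E_M(\sigma_t(u))\in\mathcal H$.

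Suppose first that there are $t_n\to0$ and $u_n\in\mathcal U(Pp)$ such that the vectors $\xi_n=\xi(t_n,u_n)$ satisfy $\inf_n\|\xi_n\|_2>0$. For $x\in M$ and $b\in Q$,
\[
\|x\xi_n\|_2\le\|x\sigma_{t_n}(p)\|_2\to\|xp\|_2,\qquad
\|b\xi_n-\xi_nb\|_2\le2\|b-\sigma_{t_n}(b)\|_2\to0 .
\]
Any weak$^*$ limit point of the functionals $T\mapsto\langle T\xi_n,\xi_n\rangle$ is then the required mean.

Otherwise, $\|\xi(t,u)\|_2\to0$ uniformly in $u$ as $t\to0$, and we derive a contradiction. We have
\[
\|\sigma_{2t}(u)-u\|_2=\|\sigma_t(u)-\beta(\sigma_t(u))\|_2\le2\|\xi(t,u)\|_2 .
\]
So for some $t=2^{-k}$, we have $\mathrm{Re}\,\tau(u\sigma_t(u^*))\ge\tau(p)/2$ for all $u\in\mathcal U(Pp)$. The element $y$ of minimal $2$-norm in the closed convex hull of the elements $u\sigma_t(u^*)$ satisfies
\begin{equation}\label{y}
0\ne y\in p\widetilde M\sigma_t(p),\qquad xy=y\sigma_t(x)\ \text{ for all }x\in P .
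\end{equation}
The vector $\eta=yy^*-\E_M(yy^*)\in p\mathcal H$ commutes with $P$, so $T\mapsto\langle T\eta,\eta\rangle$ is a normal mean from $P$ to $B$. Since $Pp\nprec B$, Lemma~\ref{calculus}(2) gives $\eta=0$, that is, $yy^*\in M$. Hence $\sigma_t(\beta(y^*)y)$ has $2$-norm $\|yy^*\|_2>0$, and it satisfies \eqref{y} with $2t$ in place of $t$. Repeating this, we may assume that $t=1$.

Put $R=\sigma_1(M)$, and let $(u_i)\subset\mathcal U(Pp)$ witness both $Pp\nprec M_1$ and $Pp\nprec M_2$. We claim that $\|\E_R(a^*u_ib)\|_2\to0$ for all $a,b\in\widetilde M$. By density, we may take $a=a_0a_1$ and $b=b_0b_1$, where $a_0,b_0\in M$ and each of $a_1,b_1$ is either $1$ or a reduced word starting with a letter from $M_3\ominus B$. If $x\in M$ is a reduced word of length at least two, then $a_1^*xb_1$ is a reduced word in which a letter from $M_1$ stands next to a letter from $M_2$. Since $\E_B(U_1)=0$, the space $\Ltwo(R)$ is spanned by $B$ and by reduced words in which this never happens. Thus $\E_R(a_1^*xb_1)=0$, and so
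\[
\|\E_R(a^*u_ib)\|_2\le\|a_1\|\,\|b_1\|\sum_{j=1}^2\|\E_{M_j}(a_0^*u_ib_0)\|_2\to0 .
\]
But \eqref{y} gives $\|\E_R(y^*u_iy)\|_2=\|\E_R(y^*y)\sigma_1(u_i)\|_2=\|\E_R(y^*y)\|_2>0$. This is a contradiction.
\end{proof}

\subsection{Means from a link to a star}

\begin{lemma}\label{pigeonhole}
Let $M=M_\Gamma$, with $\Gamma$ transvection-free and diffuse vertex algebras. Let $\chi$ be a nonzero mean from $M_{\lk(v)}$ to $M_{\st(v')}$. Then $v'=v$, and $\chi$ is supported on the projection onto $\Ltwo(M_{\st(v)})$.
\end{lemma}

\begin{proof}
Put $A=\st(v')$. For $x\in\lk(v)$, let $Y_x$ be the union of the cosets $gW_A$ that contain no element starting with $x$. Let $u\in M_x$ be a Haar unitary. For $k\ne0$ and $g\in Y_x$, we have $u^kH_g\subset H_{xg}$ and $xg\notin Y_x$. So the projections $u^ke_{Y_x}u^{-k}\in\langle M,e_{M_A}\rangle$, $k\in\mathbb Z$, are pairwise orthogonal. As $\chi$ takes the same value on all of them, $\chi(e_{Y_x})=0$. Hence $\chi(e_Y)=0$, where $Y=\bigcup_{x\in\lk(v)}Y_x$.

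Since $\chi\ne0$, some coset of $W_A$ lies outside $Y$. Let $d$ be the shortest element of any such coset. By (W1), for each $x\in\lk(v)$, either $d$ starts with $x$, or $x\in A\cap d^\perp$. If $d$ starts with a letter $y$, then $x\in\st(y)$ in both cases. This gives $\lk(v)\subset\st(y)$, so $y=v$. The first alternative therefore never occurs, and $\lk(v)\subset A\cap d^\perp$. By transvection-freeness, $v'=v$ and every letter of $d$ equals $v$. So the coset is $W_{\st(v)}$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec:proof}

Let $\Gamma$ and $\Lambda$ be transvection-free with at least two vertices, and let the vertex algebras be diffuse. We identify $M=M_\Gamma=N_\Lambda$ through $\theta$. The traces agree, since $M$ is a factor. Every statement below is also used with $\Gamma$ and $\Lambda$ exchanged.

\subsection{Hulls}
Fix $v\in\Gamma$. For $A\subset\Lambda$, let $z_A$ be the projection given by Lemma~\ref{calculus}(1) for normal means from $M_v$ to $N_A$. It commutes with $M_{\st(v)}$, so $z_A\in\Z(M_v)$. The $z_A$ generate a finite-dimensional abelian algebra, whose minimal projections we call the \emph{pieces} of $v$.

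For a piece $p$ and $A\subset\Lambda$, either $M_vp\prec^sN_A$ or $M_vp\nprec N_A$. By Proposition~\ref{control}(1), there is a smallest set $S(p)$ of the first kind, the \emph{hull} of $p$. It is nonempty, since $M_v$ is diffuse. For every nonzero projection $p_0\in\Z(M_v)p$,
\begin{equation}\label{hull}
M_vp_0\prec N_A\iff S(p)\subset A\iff M_vp\prec^sN_A .
\end{equation}
We call $w\in S$ \emph{central} in $S$ if $S\subset\st(w)$. In that case $S\cup S^\perp\subset\st(w)$.

\begin{lemma}\label{step}
Let $p$ be a piece of $v$, with hull $S$.
\begin{enumerate}
\item If $A\supset S\cup S^\perp$, then $M_{\st(v)}p\prec^sN_A$. If also $M_vp\prec N_Aq$ for a projection $q\in\Z(N_A)$, then $M_{\st(v)}\prec N_Aq$.
\item If $w\in S$ is not central, then $p$ is the density of a mean from $M_{\lk(v)}$ to $N_{\lk(w)}$.
\end{enumerate}
In particular, for every $w\in S$, there is a mean from $M_{\lk(v)}$ to $N_{\st(w)}$ with density $p$.
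\end{lemma}

\begin{proof}
(1) Since $M_{\st(v)}'\cap M=\Z(M_v)$, it suffices to apply Proposition~\ref{control}(2) to $P=M_vp_0$, for the projections $p_0$ in \eqref{hull}.

(2) Let $z$ be the projection given by Lemma~\ref{calculus}(1) for means from $M_{\lk(v)}$ to $N_{\lk(w)}$. Again $z\in\Z(M_v)$. Suppose that $p_0=p(1-z)\ne0$. By \eqref{hull}, $M_vp_0\nprec N_{\st(w)}$ and $M_vp_0\nprec N_{\Lambda\setminus\{w\}}$. Proposition~\ref{afp}, with $P=M_v$ and $Q=M_{\lk(v)}$, gives a mean that does not vanish on $1-z$. This is a contradiction, so $p\le z$.
\end{proof}

\begin{lemma}\label{neighbour}
Let $A\subset\Lambda$, and let $q\in\Z(N_A)$ be a projection with $M_{\lk(v)}\prec N_Aq$. If $p'$ is a piece of a vertex $x\in\lk(v)$, then $M_xp'\prec N_Aq$. In particular, $S(p')\subset A$.
\end{lemma}

\begin{proof}
Take a normal mean $\varphi$ from $M_{\lk(v)}$ to $N_A$ with $\varphi(q^\circ)>0$. The density $h$ of the mean $\varphi(q^\circ\,\cdot)$ lies in $M_{\lk(v)}'\cap M=M_v$. Since $p'\in M_x$, we get $\varphi(p'q^\circ)=\tau(hp')=\tau(h)\tau(p')>0$.
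\end{proof}

\subsection{The round trip}

\begin{lemma}\label{round}
Let $p$ be a piece of $v$, and let $w\in S(p)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $w$ is not central in $S(p)$;
\item[(b)] the hull of every piece of $w$ is a clique.
\end{enumerate}
Then $w$ has a piece with hull $\{v\}$, and $N_{\st(w)}\prec M_{\st(v)}p$.
\end{lemma}

\begin{proof}
Put $F=\lk(w)$ in case (a), and $F=\st(w)$ in case (b). Lemma~\ref{step} gives a mean $\varphi$ from $M_{\lk(v)}$ to $N_F$ with density $p$. The pieces of $w$ commute with $N_F$ and sum to $1$, so one of them, $q$, satisfies $\varphi(q^\circ)>0$.

Let $v'\in S(q)$. In case (b), $v'$ is central in $S(q)$. So in both cases, Lemma~\ref{step} gives a mean $\psi$ from $N_F$ to $M_{\st(v')}$ with density $q$. Then $\chi=\varphi*\psi$ is a mean from $M_{\lk(v)}$ to $M_{\st(v')}$, and
\[
\chi(p)=\varphi(pq^\circ)=\varphi(q^\circ)>0 .
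\]
Lemma~\ref{pigeonhole} gives $v'=v$. Hence $S(q)=\{v\}$.

By Lemma~\ref{step}(1), we may now take $\psi$ to be a normal mean from $N_{\st(w)}$ to $M_{\st(v)}$. By Lemma~\ref{pigeonhole}, $\chi$ is supported on $\Ltwo(M_{\st(v)})$, where $p$ and $p^\circ$ agree. So $\chi(p^\circ)=\chi(p)>0$. Lemma~\ref{calculus}(3) gives $\psi(p^\circ)>0$, and thus $N_{\st(w)}\prec M_{\st(v)}p$.
\end{proof}

The next result is the only place where (i) or (ii) is used.

\begin{proposition}\label{clique}
Under either assumption of Theorem~\ref{B}, every hull is a clique.
\end{proposition}

\begin{proof}
Let $p$ be a piece of $v$, and suppose that $S=S(p)$ is not a clique. For every non-central $w\in S$, Lemmas~\ref{round} and \ref{step}(1) give
\begin{equation}\label{chain}
N_w\prec M_v\qquad\text{and}\qquad N_{\st(w)}\prec M_{\st(v)}p\prec^sN_{S\cup S^\perp}.
\end{equation}
By \eqref{transitive} and Corollary~\ref{basic}(1), $\st(w)\subset S\cup S^\perp$. A central vertex $c\in S$ would then satisfy $\st(w)\subset\st(c)$, which is impossible. So no vertex of $S$ is central, \eqref{chain} holds for all $w\in S$, and $S$ is collapsible with $|S|\ge2$.

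Assume (i). For $w\in S$, combining \eqref{reverse} with $N_w\prec M_v$ and Corollary~\ref{basic}(2) gives $M_{\lk(v)}\prec N_{\st(w)}$. As $\Gamma$ is transvection-free, $v$ has a neighbour. Let $p'$ be one of its pieces. By Lemma~\ref{neighbour},
\[
\emptyset\ne S(p')\subset\bigcap_{w\in S}\st(w)=S^\perp .
\]
So $S$ is a proper collapsible subset of a connected component of $\Lambda$, contradicting (i).

Assume (ii). Since $M_v$ is amenable, there is an $M_v$-central state $\omega$ on $\mathbb B(\Ltwo(M_v))$ extending $\tau$. Let $f$ be the projection onto $\Ltwo(M_{\st(v)})$. We have $f\langle M,e_{M_{\lk(v)}}\rangle f=\mathbb B(\Ltwo(M_v))\ot M_{\lk(v)}$, so we can define
\[
\varphi(T)=\omega\big((\mathrm{id}\otimes\tau)(fTf)\big),\qquad T\in\langle M,e_{M_{\lk(v)}}\rangle .
\]
This state extends $\tau$, and is central for $M_v$ and for $M_{\lk(v)}$. By the Cauchy--Schwarz inequality, it is a mean from $M_{\st(v)}$ to $M_{\lk(v)}$. Moreover, $\varphi(ap^\circ)=\tau(ap)$ for $a\in M$.

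Take distinct $w,w'\in S$. Composing $\varphi$ with the mean from Lemma~\ref{step}(2) gives a mean $\psi$ from $M_{\st(v)}$ to $N_{\lk(w')}$ with density $p$. By \eqref{chain}, there is a mean $\varphi'$ from $N_{\st(w)}$ to $M_{\st(v)}$ with $\varphi'(p^\circ)>0$. Then $\varphi'*\psi$ restricts to a nonzero mean from $N_{\lk(w)}$ to $N_{\st(w')}$. This contradicts Lemma~\ref{pigeonhole}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[\bf Proof of Theorem \ref{B}]
By Proposition~\ref{clique}, condition (b) of Lemma~\ref{round} always holds. If $p$ is a piece of $v$ and $w,w'\in S(p)$, then
\[
N_{\st(w)}\prec M_{\st(v)}p\prec^sN_{\st(w')} .
\]
So $\st(w)\subset\st(w')$, and $w=w'$. Thus every hull is a single vertex. Write $v\leftrightarrow w$ if $v$ has a piece with hull $\{w\}$. By Lemma~\ref{round}, this holds if and only if $w$ has a piece with hull $\{v\}$. Every vertex of either graph is related to some vertex of the other. We claim that
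\begin{equation}\label{adjacent}
\text{if $v\leftrightarrow w$ and $x\leftrightarrow y$, then}\quad x\in\lk(v)\iff y\in\lk(w).
\end{equation}

By symmetry, it suffices to prove one implication, so let $x\in\lk(v)$. Let $q$ be a piece of $w$ with hull $\{v\}$, and let $p'$ be a piece of $x$ with hull $\{y\}$. Lemma~\ref{round}, applied to $q$, gives $M_{\st(v)}\prec N_{\st(w)}q$. By Lemma~\ref{neighbour}, $M_xp'\prec N_{\st(w)}q$ and $y\in\st(w)$. If $y=w$, then Lemma~\ref{step}(1), applied to $p'$ and to $q$, gives
\[
M_{\st(x)}\prec N_{\st(w)}q\prec^sM_{\st(v)} .
\]
Then $\st(x)\subset\st(v)$, which is impossible. This proves \eqref{adjacent}.

If $v\leftrightarrow w$ and $v\leftrightarrow w'$, then \eqref{adjacent} gives $\lk(w)=\lk(w')$, so $w=w'$. By symmetry, $\leftrightarrow$ is the graph of a bijection $\alpha:\Gamma\to\Lambda$, and $\alpha$ is a graph isomorphism by \eqref{adjacent}. Every piece of $v$ has hull $\{\alpha(v)\}$, and every piece of $\alpha(v)$ has hull $\{v\}$. Hence $M_v\prec^sN_{\alpha(v)}$ and $N_{\alpha(v)}\prec^sM_v$.
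\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
We check (i), as in \cite[Section 2.6]{HI25}. Let $S$ be a proper collapsible subset of a connected component, with $|S|\ge2$. By connectedness, there is $c\in S^\perp$. If $S$ were a clique, then its vertices would have the same star. So $S$ contains two non-adjacent vertices, and square-freeness forces $S^\perp$ to be a clique. Then $\st(w)\subset S\cup S^\perp\subset\st(c)$ for $w\in S$, contradicting transvection-freeness.
\end{proof}

\begin{remark}\label{amplify}
Theorems~\ref{A} and \ref{B} involve no amplification. We indicate the changes for an isomorphism $M_\Gamma\cong N_\Lambda^t$, where both algebras are viewed as corners of a II$_1$ factor $L$. One replaces $\langle M,e_Q\rangle$ by the commutant of the right action of $Q$ on $\Ltwo(L)1_Q$. Densities, relative commutants and normalizers are taken in $1_PL1_P$. In Section~\ref{sec:intertwining}, $P$ may be any subalgebra of $L$, since the matrices $s^*s'$ still have entries in the graph product. In Lemma~\ref{pigeonhole}, one first compresses by the unit of the graph product. In Proposition~\ref{afp}, one views $L$ as a corner of $\mathbb M_k(M_1*_BM_2)$ and amplifies the deformation. Section~\ref{sec:proof} is unchanged.
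\end{remark}

\end{document}
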